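\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\prf}{\noindent{\it Proof\/}: }
\def\qed{\mbox{}\hfill$\Box$\vspace{1ex}}
\newcommand{\pair}[2]{\langle\!\langle #1,\,#2\rangle\!\rangle}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The sign of the Yamabe constant is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Riemannian metrics on compact real algebraic manifolds whose
coefficients are rational functions over $\bbq$. We prove that no algorithm
decides whether such a metric is conformal to one of positive scalar curvature,
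or to a scalar flat one. We deduce this from the undecidability of the vanishing
of the ground state energy of a scalar Schr\"odinger operator with algebraic
data on a fixed closed manifold. The proof uses the expansion of Jacobi's theta
series at $q=0$ to convert a Diophantine equation into an elliptic equation on a
sphere. We also show that it is undecidable whether the first nonzero Laplace
eigenvalue of such a metric equals $1$.
\end{abstract}
{\bf AMS Subject Classification No.:} 53C18, 58J50, 03D35, 35P15

\section{Introduction}

The conformal classes on a closed manifold of dimension at least three are of
three kinds. A class contains a metric of positive, of zero or of negative scalar
curvature, and only one of these can occur (Kazdan \& Warner \cite{KW}). The case
is determined by the sign of the Yamabe constant, or equivalently by the sign of
the lowest eigenvalue of the conformal Laplacian. This sign is the first
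invariant one meets in the Yamabe problem (\cite{LP}) and in the problem of
prescribing scalar curvature. Suppose now that the manifold and the metric are
given by polynomials over $\bbq$. Whether the metric itself has positive scalar
curvature can then be decided by Tarski's algorithm. We are interested in whether
the same is true of its conformal class. Approximating the eigenvalue does not
answer this, since no approximation shows that a number is zero. For integrals of
algebraic functions, the search for an exact test is a well known problem of
Kontsevich \& Zagier (\cite{KZ}). As far as we know, the corresponding question
for ground state energies on closed manifolds has not been answered in the
literature.

Several problems in analysis are known to be undecidable; see Poonen's survey
\cite{Poo}. Adler (\cite{Adl}) and Denef \& Lipshitz (\cite{DL}) treated the
solvability of algebraic differential equations, including that of linear partial
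differential equations in power series. Buser \& Scarpellini (\cite{BS}) built,
by integration and by solving ordinary differential equations, functions whose
nonzero Fourier coefficients mark out a given recursively enumerable set.
Chabaud, Joseph, Mehraban \& Motamedi (\cite{CJMM}), using an observation of Kieu
(\cite{Kie}), showed that the ground energy of a polynomial bosonic Hamiltonian
is uncomputable. Cubitt, P\'erez-Garc\'{\i}a \& Wolf (\cite{CPW}) proved that the
spectral gap of a spin system is undecidable in the thermodynamic limit. In
\cite{DL} and \cite{CJMM}, one substitutes commuting number operators in a
Diophantine polynomial. This device fails for elliptic operators, because an
elliptic polynomial has only finitely many integer zeros and they can all be
found. The operators we must work with are elliptic, and moreover scalar,
self-adjoint and of order two. The eigenvalue in question is simple and has a
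positive eigenfunction.

In this paper we show that the sign of the Yamabe constant is nevertheless
undecidable. In Section~2 we expand the theta series at $q=0$ in terms of
solutions of a hypergeometric equation, and use this to describe any recursively
enumerable set through the powers of a first order differential operator. In
Section~3 we prove that the vanishing of the ground state energy of $\Delta_g+V$
is undecidable on a fixed product of three spheres (Theorem~\ref{thm:ground}),
and deduce the result on the Yamabe constant (Theorem~\ref{thm:yamabe}). As an
application, we obtain the undecidability of the equality $\lambda_1(g)=1$.
These results rest on the construction of an elliptic system on a sphere, which
is carried out in Section~4. There we rescale the variables by suitable powers of
a small parameter, so that the equations of Section~2 become perturbations of the
round Laplacian. As in \cite{BS}, the Diophantine problem is finally recorded by
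the vanishing of an integral.

\section{Listable sets and differential operators}

\subsection{Preliminaries}

We first fix our terminology and state the results that we will quote. By an
\emph{algebraic manifold} we mean a compact connected subset $M$ of a Euclidean
space, cut out by finitely many polynomials over $\bbq$ whose differentials are
linearly independent along $M$. A real function on $M$ is \emph{regular} if it is
a quotient of polynomials over $\bbq$ whose denominator has no zero on $M$. The
orthogonal projection onto $TM$ has regular entries. We can therefore speak of
regular tensors, metrics, connections and differential operators, using their
components in the ambient coordinates. A complex valued object is regular if its
real and imaginary parts are. The inverse, the Levi-Civita connection and the
curvature of a regular metric are regular and can be computed from it. Equality
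and positivity of regular functions are decidable by Tarski's theorem. A
\emph{bundle} will always be a finite direct sum of trivial line bundles and
copies of $T^*M$, with a regular inner product.

We write $\Delta_g\geq 0$ for the Laplacian of $g$, $\lambda_1(g)$ for its first
nonzero eigenvalue, $R_g$ for the scalar curvature, and $E_0(g,V)$ for the lowest
eigenvalue of $\Delta_g+V$. Recall that $E_0(g,V)$ has a positive eigenfunction
and that no other eigenvalue has one. We will use the following three facts.
\begin{enumerate}
\item[(F1)] (\cite{KW}, \cite{LP}) In dimension $d\geq 3$, put
$c_d=4(d-1)/(d-2)$. The Yamabe constant $Y(M,[g])$ has the sign of the lowest
eigenvalue of $c_d\Delta_g+R_g$. It is positive (resp.\ zero) if and only if $g$
is conformal to a smooth metric of positive (resp.\ zero) scalar curvature.
\item[(F2)] (Davis, Putnam, Robinson, Matiyasevich; see \cite{Mat}) Let
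$K\subseteq\bbn=\{0,1,\ldots\}$ be \emph{listable}, i.e.\ recursively enumerable.
There is an integer polynomial $f$ such that $\nu\in K$ if and only if
$f(\nu,\cdot)$ has a zero in positive integers. Undecidable listable sets exist.
\item[(F3)] (Schm\"udgen \cite{Sch}; over $\bbq$, Powers \cite{Pow}) If an ideal
$I\subseteq\bbq[x_1,\ldots,x_d]$ has compact real zero set, then every polynomial
over $\bbq$ that is strictly positive on this set is a sum of squares of
polynomials over $\bbq$ modulo $I$.
\end{enumerate}
A listable set $K$ is fixed from now on.

\subsection{The theta series at $q=0$}

Let $\delta=x\,d/dx$. The hypergeometric equation
\begin{equation}\label{eq:hyp}
(1-16x)\,\delta^2 f=16x\,\delta f+4xf
\end{equation}
has the solutions $F=\sum_{j\geq0}\binom{2j}{j}^2x^j$ and $F\log x+G$, where
$G=8x+84x^2+\cdots$. Both series converge for $|x|<1/16$. Jacobi's inversion
formula for the complete elliptic integral of squared modulus $16x$
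(Chapters~1--2, \cite{Bor}) says that
\begin{equation}\label{eq:jacobi}
\sum_{a\in\mathbb{Z}}q^{a^2}=F(x)^{1/2},\qquad\text{where } q=x\exp(G/F).
\end{equation}
Put $\Phi=(\Phi_1,\ldots,\Phi_4)=(\delta F,\;F-1,\;\delta G+F-1,\;G)$, so that
$\Phi(0)=0$. Substituting the two solutions in (\ref{eq:hyp}), one gets
\begin{align*}
\delta\Phi_1&=\frac{x(16\Phi_1+4\Phi_2+4)}{1-16x}, & \delta\Phi_2&=\Phi_1,\\
\delta\Phi_3&=-\Phi_1+\frac{x(16\Phi_3+4\Phi_4+16)}{1-16x}, &
\delta\Phi_4&=\Phi_3-\Phi_2.
\end{align*}
We abbreviate this system to
\begin{equation}\label{eq:system}
\delta\Phi=A(x)\Phi+x\,b(x).
\end{equation}
The entries of $A$ and $b$ lie in $\bbq[x,(1-16x)^{-1}]$, and $A(0)$ is strictly
lower triangular.

\begin{lemma}\label{lem:lagrange}
For $t\geq1$, let
$\Psi_t(\zeta)=(1+\zeta_2)^{-1/2}\exp\bigl(-t\zeta_4/(1+\zeta_2)\bigr)$. The
coefficient of $x^t$ in $\Phi_1\Psi_t(\Phi)$ is $4t$ if $t$ is a square, and is
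zero otherwise.
\end{lemma}
\prf
Denote the two sides of (\ref{eq:jacobi}) by $\Theta$. Then
$\Phi_1\Psi_t(\Phi)=2(x/q)^t\,\delta\Theta$. The coefficient is therefore the
residue at the origin of $2q^{-t}d\Theta$. Computing in the coordinate $q$, we
find $2t$ times the coefficient of $q^t$ in $\Theta$.
\qed

For a polynomial $P$ and a power series $U$ in the same variables, write
\[
\pair{P}{U}=\bigl(P(\partial)U\bigr)(0).
\]
Take nine variables $\alpha,\beta,\tau,y,x,\zeta_1,\ldots,\zeta_4$, and define
\begin{gather*}
\Xi=\exp\bigl(\alpha+\beta+\tau+y+\zeta\cdot\Phi(x)/x\bigr),\\
D_1=\tau,\qquad
D_2=\alpha\bigl(\tau\partial_\tau-(\alpha\partial_\alpha)^2\bigr),\qquad
D_3=\beta\bigl((\alpha\partial_\alpha)^2-\beta\partial_\beta\bigr),\\
D_4=x-\zeta_2\bigl(y^2\partial_y+\tfrac12y\bigr)-\zeta_4y^2\tau\partial_\tau.
\end{gather*}
The next result shows that these operators recognize the relation $t=a^2$.

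\begin{proposition}\label{prop:square}
Let $t\geq1$ and $a\geq 0$ be integers. The number
$\pair{D_4^{t-1}D_3^tD_2^aD_1^t\zeta_1}{\Xi}$ is positive if $t=a^2$, and is zero
otherwise.
\end{proposition}
\prf
We have $D_3^tD_2^aD_1^t\zeta_1=c\,\alpha^a\beta^t\tau^t\zeta_1$, where
\[
c=\prod_{i=0}^{a-1}(t-i^2)\;\prod_{i=0}^{t-1}(a^2-i).
\]
On polynomials homogeneous of degree $t$ in $\tau$, the operator $D_4$ acts as
$x+\Gamma$, with $\Gamma=-\zeta_2(y^2\partial_y+\frac12y)-t\zeta_4y^2$.
Differentiation shows that
\[
f(s,y)=(1+s\zeta_2y)^{-1/2}\exp\Bigl(-\frac{ts\zeta_4y^2}{1+s\zeta_2y}\Bigr)
\]
satisfies $\partial_sf=\Gamma f$ and $f(0,y)=1$. Hence the value of
$\Gamma^l1/l!$ at $y=1$ is the homogeneous part $\Psi_{t,l}$ of degree $l$ of
$\Psi_t$. It follows that
\[
(x+\Gamma)^{t-1}\zeta_1\big|_{y=1}
 =(t-1)!\sum_{j+l=t-1}\frac{x^j}{j!}\,\zeta_1\Psi_{t,l}(\zeta).
\]
Pairing with $\Xi$ sets $\alpha,\beta,\tau,y$ equal to $1$. It sends
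$x^j\zeta_1\Psi_{t,l}(\zeta)/j!$ to the coefficient of $x^j$ in
$x^{-l-1}\Phi_1\Psi_{t,l}(\Phi)$. The terms $\Phi_1\Psi_{t,l}(\Phi)$ with
$l\geq t$ are divisible by $x^{t+1}$. So by Lemma~\ref{lem:lagrange}, our number
is $4\,t!\,c$ if $t$ is a square, and zero otherwise. Now let $t$ be a square.
The first product in $c$ vanishes if $a>\sqrt t$, the second vanishes if
$a<\sqrt t$, and both are positive if $a=\sqrt t$.
\qed

\subsection{A first order operator attached to $K$}\label{sec:B}

Let us put the equation in (F2) in a convenient form. Introduce an unknown
$a_1=\nu+1$, eliminate $\nu$ from $f$, and write the equation as an equality of
two nonzero polynomials with nonnegative coefficients. Introduce an unknown for
each intermediate result in the evaluation of the two sides. Replace each product
$c=ab$ by the equations $d=a+b$ and $d^2=a^2+b^2+2c$. We obtain a system in
positive unknowns $a_1,\ldots,a_r$ that is linear in the $a_j$ and the
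$t_j=a_j^2$, with $\nu$ occurring only in the equation $\nu+1=a_1$.

Now take unknowns $l=(l_{j,i})\in\bbn^{4r}$, where $1\leq j\leq r$ and
$1\leq i\leq4$. Write $l_{j,1}$ for $t_j$ and $l_{j,2}$ for $a_j$ in the linear
equations, and add the equations $l_{j,3}=l_{j,1}$ and $l_{j,4}+1=l_{j,1}$. The
resulting system has the form
\begin{equation}\label{eq:linear}
\nu+\Lambda_1(l)=\Lambda_1'(l),\qquad \Lambda_i(l)=\Lambda_i'(l)\quad(i\geq2),
\end{equation}
with finitely many affine forms $\Lambda_i,\Lambda_i'$ having coefficients in
$\bbn$. One has $\nu\in K$ if and only if (\ref{eq:linear}) has a solution with
$l_{j,1}=l_{j,2}^2$ for all $j$.

Let $w$ be the list of variables made up of $r$ copies of the nine variables
above, two variables $\xi_i,\xi_i'$ for each equation in (\ref{eq:linear}), and
one more variable $y_0$. With $\Xi_j$ denoting the $j$th copy of $\Xi$, put
\begin{equation}\label{eq:U}
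U(w)=\exp\Bigl(y_0+\sum_i\xi_i\xi_i'\Bigr)\prod_{j=1}^r\Xi_j.
\end{equation}

\begin{proposition}\label{prop:B}
There exist a nonconstant monomial $P$ in $w$, integers $p,\kappa\geq1$, and a
square matrix $B$ of differential operators of order at most one with
coefficients in $\bbq[w]$, with the following properties. The entries of $B$ are
homogeneous and raise degrees by $\kappa$. The numbers
\[
\mathsf{c}_L(\nu)=\pair{\bigl(B^L(\xi_1^\nu Pe_1)\bigr)_p}{U},\qquad L,\nu\in\bbn,
\]
are nonnegative, and $\nu\in K$ if and only if $\mathsf{c}_L(\nu)>0$ for some
$L$. Here $e_1$ is the first basis vector and $(\cdot)_p$ is the $p$th component.
\end{proposition}
\prf
Put $p=4r$ and list the $l_{j,i}$ lexicographically as $l_1,\ldots,l_p$. Define
monomials $\mu_0,\ldots,\mu_p$ by
\[
\prod_i\xi_i^{\Lambda_i(l)}(\xi_i')^{\Lambda_i'(l)}=\mu_0\mu_1^{l_1}\cdots\mu_p^{l_p}.
\]
Let $H_{4(j-1)+i}$ be $\mu_{4(j-1)+i}$ times the $j$th copy of $D_i$, and let
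$P=\mu_0\prod_j\zeta_{j,1}$. Note that $\pair{\xi^a(\xi')^b}{e^{\xi\xi'}}$ is
$a!$ for $a=b$ and zero otherwise. By this and Proposition~\ref{prop:square},
\begin{equation}\label{eq:term}
\pair{H_p^{l_p}\cdots H_1^{l_1}(\xi_1^\nu P)}{U}
\end{equation}
is positive if $l$ solves (\ref{eq:linear}) and $l_{j,1}=l_{j,2}^2$ for all $j$,
and is zero otherwise.

Each $H_i$ has order at most two, so it is a finite sum of products $H''H'$ of
operators of order at most one with polynomial coefficients. Start with the
directed path $1\to2\to\cdots\to p$, with all edges labelled by the identity. For
each summand $H''H'$ of $H_i$, add a new vertex, an edge from $i$ to it labelled
$H'$, and an edge back labelled $H''$. Let $B_0$ be the matrix whose $(v',v)$
entry is the label of the edge $v\to v'$, or zero if there is none. Summing over
the paths from $1$ to $p$ gives
\[
(B_0^L)_{p,1}=\sum_{2(l_1+\cdots+l_p)+p-1=L}H_p^{l_p}\cdots H_1^{l_1}.
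\]
Finally choose a large $\kappa$, and obtain $B$ by multiplying each monomial term
of $B_0$ by the power of $y_0$ that makes it raise degrees by $\kappa$. No
derivative in $y_0$ occurs, and pairing with $U$ sets $y_0=1$. Hence
$\mathsf{c}_L(\nu)$ is the sum of the numbers (\ref{eq:term}) over the same range
of $l$.
\qed

\section{Ground states and the Yamabe constant}

\subsection{The ground state energy}

Let $S$ be a unit sphere, $\sigma$ its rotation invariant probability measure,
and $\gamma$ a regular metric on $S$. Pointwise norms of tensors will be taken
with respect to $\gamma$, while integrals, $L^2$ norms and adjoints will always
refer to the measure $\sigma$. We say that a quadratic form on the sections of a
bundle $E$ over $S$ is of \emph{Bochner type with potential $Q$} if it equals
\[
\int_S\bigl(|\nabla s|^2+\langle Qs,s\rangle\bigr)\,d\sigma
\]
for a regular metric connection $\nabla$ and a regular symmetric endomorphism $Q$.

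\begin{lemma}\label{lem:complete}
Let $A:E\to T^*S\otimes E$ and $C:E\to E$ be regular bundle maps, with $C$
symmetric. If $\int(2\langle\nabla s,As\rangle+\langle Cs,s\rangle)\,d\sigma$ is
added to the above form, the result is again of Bochner type. The change in the
potential is uniformly small when $A$ is small in $C^1$ and $C$ is small in $C^0$.
\end{lemma}
\prf
Write $A=A_1+A_2$, where the one-forms $A_1$ and $A_2$ have antisymmetric and
symmetric values respectively. Then
\begin{align*}
2\langle\nabla s,A_1s\rangle&=|(\nabla+A_1)s|^2-|\nabla s|^2-|A_1s|^2,\\
\int2\langle\nabla s,A_2s\rangle\,d\sigma&=\int\langle(\nabla^*A_2)s,s\rangle\,d\sigma.
\end{align*}
Thus the new connection is $\nabla+A_1$, and the new potential is
$Q+C-A_1^*A_1+\nabla^*A_2$.
\qed

The following theorem turns Proposition~\ref{prop:B} into a statement about a
single elliptic system. We postpone its proof to Section~4.

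\begin{theorem}\label{thm:system}
There exist a sphere $S$ with a regular metric $\gamma$, a regular first order
differential operator $\mathcal{D}$ from a bundle $E'$ to a bundle $E''$ over $S$,
and a computable sequence of regular sections $\phi_\nu$ of $E''$, bounded in
$C^1$, such that
\begin{enumerate}
\item $\|df\|^2\geq4\|f\|^2$ for every smooth function $f$ with $\int f\,d\sigma=0$,
\item the form $\|\mathcal{D}s\|^2$ is of Bochner type with potential at least $5$,
\item the equation $\mathcal{D}s=\phi_\nu$ has a smooth solution if and only if
$\nu\notin K$.
\end{enumerate}
\end{theorem}

To pass to a scalar operator, we regard sections as functions on a sphere bundle.
The splitting of the Laplacian of such a bundle along the harmonics of the fibre
is classical (\cite{BB}). A ground state is positive, so we must also couple the
constants to the linear functions. We do this by an operator that preserves their
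span, as in the theory of quasi-exactly solvable problems (\cite{Tur}).

\begin{theorem}\label{thm:ground}
There exist an algebraic manifold $M$ diffeomorphic to a product of three
spheres, a regular function $V$ on $M$ with $|V|\leq\frac12$, and a computable
sequence of regular metrics $g_\nu$ on $M$ with $\lambda_1(g_\nu)\geq3$, such that
\[
E_0(g_\nu,V)>0\quad\text{if }\nu\in K,\qquad E_0(g_\nu,V)=0\quad\text{if }\nu\notin K.
\]
\end{theorem}
\prf
Take the data of Theorem~\ref{thm:system}. On sections $(b,s)$ of
$E=\bbr\oplus E'$, consider
\[
\mathsf{q}_\nu(b,s)=\|db\|^2+5\|b\|^2+\|\mathcal{D}s-\eta\, b\,\phi_\nu\|^2.
\]
By Lemma~\ref{lem:complete}, we can fix a rational $\eta>0$ such that each
$\mathsf{q}_\nu$ is of Bochner type, with connection $\nabla^\nu$ and potential
$Q_\nu\geq\frac92$. Both can be computed from $\nu$.

Let $k$ be the rank of $\hat E=E\oplus\bbr$, and extend $\nabla^\nu$ by the
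trivial connection on the last summand. Let $M_0$ be the unit sphere bundle of
$\hat E$, and put $M=M_0\times S^1$. These are algebraic manifolds and do not
depend on $\nu$. Since $T^*S\oplus\bbr$ is trivial, so is $\hat E$. Hence $M$ is
diffeomorphic to $S\times S^{k-1}\times S^1$. For $y\in\hat E$, denote by
$y_\circ$ and $y_*$ its components in the first and the last summand $\bbr$. Put
\[
V=\frac{y_\circ}{4}+\frac1{80k},\qquad Q'=Q_\nu-4-\frac1{80k}\geq0,
\]
and extend $Q'$ by zero on the last summand.

For a function $f$ on $M_0$, let $d^Hf$ be its horizontal derivative for
$\nabla^\nu$, and let $\xi\perp y$ be its gradient along the round fibre at $y$.
Define a metric $g'$ on $M_0$ by
\begin{equation}\label{eq:cometric}
|df|_{g'}^2=|d^Hf|_\gamma^2+\Bigl(\frac4{k-1}-\frac{y_\circ}{4k}\Bigr)|\xi|^2
+\bigl\langle Q'(y_*\xi-\xi_*y),\,y_*\xi-\xi_*y\bigr\rangle .
\end{equation}
The coefficient of $|\xi|^2$ is at least $3/(k-1)$, so $g'$ is a regular
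Riemannian metric. Let $\mu$ be the measure on $M_0$ obtained from $\sigma$ and
the rotation invariant probability measures on the fibres. Up to a constant, it
is the volume of the regular metric that is round on the fibres and on the
horizontal spaces and makes them orthogonal. Let $J$ be the determinant of $g'$
relative to that metric. This is a positive regular function, and we can find an
integer $c$ with $cJ\geq3$. With $\theta$ the angle on $S^1$, put
\[
g_\nu=g'+(cJ)^{-1}d\theta^2 .
\]
The volume of $g_\nu$ is a constant multiple of $d\mu\,d\theta$. On functions
with zero average in $\theta$ one has $\Delta_{g_\nu}\geq3$, and hence
$\Delta_{g_\nu}+V\geq\frac52$. It therefore remains to study, on functions on
$M_0$, the forms $\int|df|^2_{g'}d\mu$ and
\[
\mathcal{E}(f)=\int_{M_0}\bigl(|df|_{g'}^2+Vf^2\bigr)\,d\mu .
\]

Decompose functions according to their degree as spherical harmonics on the
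fibres. Horizontal differentiation preserves this degree, because $\nabla^\nu$ is
a metric connection. The last term in (\ref{eq:cometric}) is a nonnegative
combination of squares of derivatives along infinitesimal rotations, and these
preserve the degree too. So if we delete $y_\circ/4k$ from (\ref{eq:cometric})
and integrate, we get a form for which different degrees are orthogonal. It is at
least $4\|f\|^2$ when $f$ has mean zero. This follows from
Theorem~\ref{thm:system}(1) in degree zero, and from the middle term in positive
degrees. The form $\int|df|_{g'}^2d\mu$ is at least $\frac34$ of this one, so
$\lambda_1(g_\nu)\geq3$.

The two terms of $\mathcal{E}$ with the factor $y_\circ$ correspond to the
following symmetric operator on each fibre:
\[
f\mapsto\tfrac14\bigl(k^{-1}\operatorname{div}(y_\circ\operatorname{grad}f)+y_\circ f\bigr).
\]
For $e\in\bbr^k$ one has
$\operatorname{div}(y_\circ\operatorname{grad}\langle e,y\rangle)
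=e_\circ-k\,y_\circ\langle e,y\rangle$ on $S^{k-1}$. The operator thus sends $1$
to $y_\circ/4$ and $\langle e,y\rangle$ to $e_\circ/4k$. Consequently the
functions of degree at most one are $\mathcal{E}$-orthogonal to those with
components in degrees at least two only. On the latter, the Laplacian of the
fibre is at least $2k$, so that
$\mathcal{E}(f)\geq(\frac{6k}{k-1}-\frac12)\|f\|^2$.

Now let $f=a+\langle\hat s,y\rangle$, where $a$ is a function on $S$ and
$\hat s=(b,s,s_*)$ is a section of $\hat E$. Then
$\xi=\hat s-\langle\hat s,y\rangle y$ and $y_*\xi-\xi_*y=y_*\hat s-s_*y$. The
fibre averages of the three terms in (\ref{eq:cometric}) are
\[
|da|^2+\frac{|\nabla^\nu\hat s|^2}{k},\qquad \frac{4|\hat s|^2}{k},\qquad
\frac{\langle Q'\hat s,\hat s\rangle+s_*^2\operatorname{tr}Q'}{k},
\]
and that of $Vf^2$ is $\frac{ab}{2k}+\frac1{80k}(a^2+|\hat s|^2/k)$. Since
$5b^2+\frac12ab+\frac1{80}a^2=5(b+\frac a{20})^2$, adding these gives
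\begin{align*}
k\,\mathcal{E}(f)={}&k\|da\|^2+\|db\|^2+5\bigl\|b+\tfrac{a}{20}\bigr\|^2
+\|\mathcal{D}s-\eta\, b\,\phi_\nu\|^2\\
&+\|ds_*\|^2+\int_S\Bigl(4+\frac1{80k}+\operatorname{tr}Q'\Bigr)s_*^2\,d\sigma .
\end{align*}
Hence $E_0(g_\nu,V)\geq0$, with equality exactly when this expression vanishes
for some smooth $f\neq0$. It vanishes if and only if $a$ is constant, $b=-a/20$,
$s_*=0$ and $\mathcal{D}s=\eta b\phi_\nu$. As $\mathcal{D}$ is injective, $a=0$
forces $f=0$. Thus $E_0(g_\nu,V)=0$ if and only if $\phi_\nu$ is in the range of
$\mathcal{D}$, that is, if and only if $\nu\notin K$.
\qed

\subsection{The Yamabe constant}

We will now turn the potential $V$ into a scalar curvature. This has to be done
exactly and within the class of regular metrics. The next lemma achieves it by
combining (F3) with the spirals of Nash (\cite{Nas}).

\begin{lemma}\label{lem:gradients}
Let $g$ be a regular metric and $\rho$ a strictly positive regular function on an
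algebraic manifold $M$. Then there are finitely many regular functions $f_i$ on
$M\times S^1$ such that $\rho=\sum_i|df_i|^2$ for the metric $g+d\theta^2$.
\end{lemma}
\prf
Take a common denominator of $\rho$ and of the inner products of the
differentials of the coordinate functions. Let $\mathcal{R}$ be the
$\bbq$-algebra of functions on $M$ generated by its reciprocal and the
coordinates. Then $\rho\in\mathcal{R}$, and $|df|^2\in\mathcal{R}$ for all
$f\in\mathcal{R}$. Applying (F3) to the graph of this reciprocal, we see that
strictly positive elements of $\mathcal{R}$ are sums of squares in $\mathcal{R}$.
So after scaling down the generators and adding some more, we get generators
$x_1,\ldots,x_N$ of $\mathcal{R}$ with $\sum x_i^2=1$.

Let $\mathcal{C}$ be the set of finite sums of functions $|df|^2$ with
$f\in\mathcal{R}$. It is closed under multiplication by positive rationals, these
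being sums of four squares. Put $e=\sum|dx_i|^2$. We claim that for each
$f\in\mathcal{R}$ there is a rational $c>0$ with $ce-|df|^2\in\mathcal{C}$. Since
$\sum x_i\,dx_i=0$, one has
\[
\sum_{i_1,\ldots,i_l}|d(x_{i_1}\cdots x_{i_l})|^2=l\,e,
\]
which proves the claim for monomials. It passes to rational multiples, and it
passes to sums by the identity $|d(f+f')|^2+|d(f-f')|^2=2|df|^2+2|df'|^2$.

Choose a rational $\epsilon>0$ with $\rho-\epsilon e>0$, and write
$\rho-\epsilon e=\sum u_i^2$ in $\mathcal{R}$. For a positive integer $j$,
\[
\rho=\sum_i\Bigl(\bigl|d\bigl(j^{-1}u_i\cos j\theta\bigr)\bigr|^2
+\bigl|d\bigl(j^{-1}u_i\sin j\theta\bigr)\bigr|^2\Bigr)
+\Bigl(\epsilon e-j^{-2}\sum_i|du_i|^2\Bigr).
\]
By the claim, the last bracket lies in $\mathcal{C}$ when $j$ is large.
\qed

\begin{theorem}\label{thm:yamabe}
There is a computable sequence of algebraic manifolds $\tilde M_\nu$, each
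diffeomorphic to a product of spheres and circles, with regular metrics
$\tilde g_\nu$, such that
\[
Y(\tilde M_\nu,[\tilde g_\nu])>0\quad\text{if }\nu\in K,\qquad
Y(\tilde M_\nu,[\tilde g_\nu])=0\quad\text{if }\nu\notin K.
\]
\end{theorem}
\prf
Let $M,V,g_\nu$ be as in Theorem~\ref{thm:ground}. Find a positive integer $R_0$
such that
\[
\rho_c=2(R_{g_\nu}+R_0-cV)
\]
is strictly positive for $c=4$ and $c=5$. By Lemma~\ref{lem:gradients}, $\rho_4$
and $\rho_5$ are sums of squared gradients on $M\times S^1$, say with $n_4$ and
$n_5$ terms. Such expressions can be found by enumeration, because identities
between regular functions are decidable. Put $N=4(n_4+n_5)$ and
$d=\dim M+3+2N$. Then $4<c_d\leq5$, and
\[
\rho_{c_d}=(5-c_d)\rho_4+(c_d-4)\rho_5.
\]
Writing each of the two coefficients as a sum of four rational squares, we get
regular functions $f_1,\ldots,f_N$ on $M\times S^1$ with
$\rho_{c_d}=\sum|df_i|^2$.

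Let $\tilde M_\nu=M\times S^1\times S^2\times(S^1\times S^1)^N$, which has
dimension $d$. Denote the angles on the last factors by $\alpha_i,\beta_i$, and put
\[
\tilde g_\nu=g_\nu+d\theta^2+\frac2{R_0}\,g_{S^2}
+\sum_{i=1}^N\bigl(d\alpha_i^2+(d\beta_i+f_i\,d\alpha_i)^2\bigr).
\]
Forgetting the $\beta_i$ is a Riemannian submersion onto a Riemannian product,
with flat totally geodesic fibres and curvature forms $df_i\wedge d\alpha_i$.
O'Neill's formula (Chapter~9, \cite{Bes}) gives
\[
R_{\tilde g_\nu}=R_{g_\nu}+R_0-\tfrac12\sum_i|df_i|^2=c_dV .
\]
The volume of $\tilde g_\nu$ is the product of the volumes of the factors, and the
directions of $M$ are orthogonal to the others. Hence on functions on $M$, the
conformal Laplacian of $\tilde g_\nu$ acts as $c_d(\Delta_{g_\nu}+V)$. The ground
state of $\Delta_{g_\nu}+V$ is thus a positive eigenfunction of the conformal
Laplacian, whose lowest eigenvalue must then be $c_dE_0(g_\nu,V)$. The result
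follows from (F1).
\qed

Choosing $K$ undecidable, we obtain the following.

\begin{corollary}
No algorithm decides, given an algebraic manifold and a regular metric on it,
whether the metric is conformal to one of positive scalar curvature. No algorithm
decides whether it is conformal to a scalar flat metric. Both statements remain
true if one of these two alternatives is known to hold.
\end{corollary}

\begin{remark}\rm
The manifold in Theorem~\ref{thm:ground} is fixed, but its dimension is large and
we have not estimated it. The dimension in Theorem~\ref{thm:yamabe} may grow with
$\nu$. Our proofs leave open the same questions in low dimensions, for example on
$S^3$.
\end{remark}

\subsection{Applications}

We record two more consequences of Theorem~\ref{thm:ground}. The first shows, for
undecidable $K$, that equality of Laplace eigenvalues cannot be decided even on
one fixed manifold.

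\begin{proposition}
There are an algebraic manifold and a computable sequence of regular metrics
$\hat g_\nu$ on it such that $\lambda_1(\hat g_\nu)>1$ for $\nu\in K$ and
$\lambda_1(\hat g_\nu)=1$ for $\nu\notin K$.
\end{proposition}
\prf
On $M\times S^1\times S^1$, take
$\hat g_\nu=g_\nu+(1+V)^{-1}d\theta_1^2+\frac14(1+V)\,d\theta_2^2$. Its volume is
a constant multiple of the product volume. On the Fourier mode $(j_1,j_2)$, its
Laplacian is therefore
\[
\Delta_{g_\nu}+j_1^2(1+V)+4j_2^2(1+V)^{-1}.
\]
For the mode $(0,0)$, the nonzero eigenvalues are at least $3$. For $(\pm1,0)$,
the lowest eigenvalue is $1+E_0(g_\nu,V)$. For all other modes it is at least $2$,
since $|V|\leq\frac12$.
\qed

A nonzero algebraic number can be bounded away from zero in terms of its degree
and height. Ground state energies satisfy no effective inequality of this kind.

\begin{proposition}
No algorithm produces, from a regular metric $g$ on the manifold $M$ attached to
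an undecidable $K$, a rational $\epsilon(g)>0$ such that $E_0(g,V)=0$ or
$|E_0(g,V)|\geq\epsilon(g)$.
\end{proposition}
\prf
Suppose there is one. Polynomials over $\bbq$ are dense in $H^1(M)$. Hence
$\nu\notin K$ if and only if one of them has Rayleigh quotient less than
$\epsilon(g_\nu)$ for $\Delta_{g_\nu}+V$. These quotients are ratios of integrals
of continuous semialgebraic functions, so they can be computed to any precision.
The complement of $K$ is then listable, and $K$ is decidable, a contradiction.
\qed

\section{Proof of Theorem~\ref{thm:system}}

We keep the notation of Section~2. The plan is to obtain both $U$ and a weighted
sum of the vectors $B^L(\xi_1^\nu Pe_1)$ from elliptic equations with the same
real principal symbol. Their inner product will be the obstruction to solving
$\mathcal{D}s=\phi_\nu$.

\subsection{Rescaling}

Adjoin to $w$ the variables $z=(z_{j,i})$, where $1\leq j\leq r$ and
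$1\leq i\leq4$, and one more variable $z_0$. Write $X=(X_1,\ldots,X_n)$ for the
list $(z_0,z,w)$. Put $m=n-1$, and note that $m\geq3$. Let $S$ be the unit sphere
in $\bbc^n$, and let $N=\sum X_i\partial_{X_i}$. A function will be called
\emph{holomorphic} if it is so near the closed unit ball.

Let $h>0$ be a small parameter. We call an object $O(h)$ if it vanishes at $h=0$
and the real and imaginary parts of its components are quotients of polynomials
over $\bbq$ in $h$ and the real coordinates, with denominators having no zero on
$\{0\}\times S$. Such an object is regular for small rational $h$, and tends to
zero with all its derivatives as $h\to0$. Let $U_d$ denote the homogeneous part of
degree $d$ of $U$.

\begin{lemma}\label{lem:u}
For small $h$ there is a holomorphic function $u$ with real Taylor coefficients
such that
\begin{equation}\label{eq:u}
u|_{z=0}=\sum_{d\geq1}h^{5d}z_0^{m(d-1)}U_d(w),\qquad (N+m-Z-c)\,u=\chi.
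\end{equation}
Here the functions $c,\chi$ and the vector field $Z$ are holomorphic and $O(h)$,
and $Z$ involves only the derivatives $\partial/\partial z_{j,i}$.
\end{lemma}
\prf
Let $\tilde U(z,w)=U(w)\exp\bigl(\sum_jz_j\cdot\Phi(x_j)/x_j\bigr)$. Observe that
\[
N\bigl(z_j\cdot\Phi(x_j)/x_j\bigr)=z_j\cdot(\delta\Phi)(x_j)/x_j,\qquad
\partial_{z_j}\tilde U=\bigl(\Phi(x_j)/x_j\bigr)\tilde U,
\]
and that the first equality also holds with $\zeta_j$ in place of $z_j$. By
(\ref{eq:system}) and (\ref{eq:U}), we get $N\tilde U=(\tilde Z+\tilde c)\tilde U$,
where
\begin{align*}
\tilde Z&=\sum_j(z_j+\zeta_j)\cdot A(x_j)\,\partial_{z_j},\\
\tilde c&=y_0+2\sum_i\xi_i\xi_i'
+\sum_j\bigl(\alpha_j+\beta_j+\tau_j+y_j+(z_j+\zeta_j)\cdot b(x_j)\bigr).
\end{align*}
Make the substitution
\[
z_{j,i}\mapsto h^iz_0^m\,z_{j,i},\qquad w\mapsto h^5z_0^m\,w .
\]
Let $\hat U$ and $c$ be the functions obtained in this way from $\tilde U$ and
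$n\tilde c$. They are holomorphic when $h^5<1/16$. The substitution multiplies
degrees by $m+1=n$, so $N\hat U=(Z+c)\hat U$ with
\[
Z=n\sum_{j,i,l}h^{-l}\bigl(h^iz_{j,i}+h^5\zeta_{j,i}\bigr)\,
A_{il}(h^5z_0^mx_j)\,\frac{\partial}{\partial z_{j,l}} .
\]
For $l\geq i$ we have $A_{il}(0)=0$, so the factor $A_{il}(h^5z_0^mx_j)$ is
divisible by $h^5$. Since $l\leq4$, it follows that $Z$ is $O(h)$. As
$\tilde c(0)=0$ and $\tilde U(0)=1$, we can write $c=z_0^m\chi$ and
$\hat U=1+z_0^mu$, with $\chi$ and $c$ both $O(h)$. Dividing
$N\hat U=(Z+c)\hat U$ by $z_0^m$ gives the second formula in (\ref{eq:u}). The
first holds because $\tilde U(0,w)=U(w)$.
\qed

Next put $d_L=\nu+\deg P+L\kappa$, and define
\begin{gather*}
B'=z_0^{m\kappa}B,\qquad P_\nu=z_0^{m(d_0-1)}\xi_1^\nu P,\\
W=\sum_{L\geq0}\frac{h^L}{(nd_0)^2\cdots(nd_L)^2}\,(B')^L(P_\nu e_1).
\end{gather*}

\begin{lemma}\label{lem:W}
The function $W$ is entire, does not depend on $z$, and satisfies
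\[
\bigl((N+m)^2-hB'\bigr)W=P_\nu e_1.
\]
One has $\int_SW_p\,\bar u\,d\sigma=0$ if and only if $\nu\notin K$.
\end{lemma}
\prf
The vector $(B')^L(P_\nu e_1)=z_0^{m(d_L-1)}B^L(\xi_1^\nu Pe_1)$ is homogeneous
of degree $nd_L-m$. Since $B'$ has order at most one, applying it to this vector
multiplies the sum of the absolute values of the coefficients by at most a
constant times $d_L$. As $d_L\geq L+1$, the corresponding sum for the $L$th term
of $W$ is at most $C^L/L!$ for some $C$. So $W$ is entire. The equation follows
because $N+m$ acts on the $L$th term as $nd_L$.

The monomials $X^k$ are orthogonal in $L^2(\sigma)$, with squared norms
$k!\,(n-1)!/(|k|+n-1)!$. Hence for a homogeneous polynomial $f$, the integral
$\int f\bar u\,d\sigma$ is $\pair{f}{u}$ times a positive number depending only on
$\deg f$. By (\ref{eq:u}),
\[
\pair{\bigl((B')^L(P_\nu e_1)\bigr)_p}{u}=(m(d_L-1))!\;h^{5d_L}\,\mathsf{c}_L(\nu).
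\]
Thus $\int W_p\bar u\,d\sigma$ is a convergent sum of the $\mathsf{c}_L(\nu)$ with
positive weights, and Proposition~\ref{prop:B} applies.
\qed

\subsection{A real principal symbol}

Let $\Delta_0$ be the round Laplacian of $S$. Holomorphic polynomials are
harmonic, so $\Delta_0f=N(N+2m)f$ for holomorphic $f$. Put
\[
\rho=1-Z(|X|^2),\qquad Z_0=Z-(1-\rho)N.
\]
Then $\rho-1$ is $O(h)$, and $Z_0$ is a field of type $(1,0)$ tangent to $S$.
Consider the real tangent fields
\[
T=i(N-\bar N),\qquad T'=i\rho^{-1}Z_0+\overline{i\rho^{-1}Z_0}.
\]
As $T'$ is $O(h)$, the formula
$|\omega|_\gamma^2=|\omega|^2_{\mathrm{round}}-\omega(T')\omega(T)$ on real
covectors defines a metric $\gamma$ on $S$ that differs from the round one by
$O(h)$. Let $\Delta=d^*d$, formed with $\gamma$ and $\sigma$. It has the same
principal symbol as $\Delta_0+T'T$, and both equal $\Delta_0$ at $h=0$. Their
difference is therefore $O(h)$ and of order at most one.

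Call a matrix differential operator on $S$ \emph{admissible} if it is the sum of
$\Delta+m^2$ and an $O(h)$ operator of order at most one. The adjoint of an
admissible operator is admissible. As a map from $H^2$ to $L^2$, an admissible
operator tends in norm to the invertible operator $\Delta_0+m^2$. So for small $h$
it is invertible, and by elliptic regularity it is bijective on smooth functions.

\begin{lemma}\label{lem:admissible}
Let $R$ be a matrix operator of order at most one in the derivatives
$\partial_{X_j}$, with coefficients that are $O(h)$. There is an admissible
operator which agrees on holomorphic functions with
$\rho^{-1}\bigl((N+m)^2-ZN+R\bigr)$.
\end{lemma}
\prf
Let $f$ be holomorphic. Then $Tf=iNf$ is holomorphic, and hence
$T'Tf=-\rho^{-1}Z_0Nf$. Using $\rho N-Z_0=N-Z$, we get
\begin{align*}
(\Delta_0+T'T+m^2)f&=\rho^{-1}(N-Z)Nf+(2mN+m^2)f\\
&=\rho^{-1}\bigl((N+m)^2-ZN-(1-\rho)(2mN+m^2)\bigr)f .
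\end{align*}
It remains to add $\rho^{-1}\bigl((1-\rho)(2mN+m^2)+R\bigr)$, which is $O(h)$ and
of order at most one. In it we replace each $\partial_{X_j}$ by
$\partial_{X_j}-\bar X_j\bar N$. This field is tangent to $S$ and has the same
effect on holomorphic functions.
\qed

Taking $R=-[N,Z]-mZ-(N+m)\circ c$, we get an admissible operator $\mathcal{A}$
that acts on holomorphic functions as $\rho^{-1}(N+m)(N+m-Z-c)$. Taking $R=-hB'$,
we get an admissible operator $\mathcal{B}$. Since $W$ does not depend on $z$, one
has $ZNW=0$. Lemmas~\ref{lem:u} and~\ref{lem:W} now give
\begin{equation}\label{eq:AB}
\mathcal{A}u=\psi,\qquad\mathcal{B}W=\rho^{-1}P_\nu e_1,
\end{equation}
where $\psi=\rho^{-1}(N+m)\chi$ is $O(h)$.

Consider vector valued functions $f=(f',v)$, where $f'$ has as many components as
$W$ and $v$ is scalar. The operator
\[
\mathcal{L}(f',v)=(\mathcal{B}f',\;\mathcal{A}^*v-hf'_p)
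\]
is admissible and does not depend on $\nu$. Put
$\varphi_\nu=(\rho^{-1}P_\nu e_1,0)$.

\begin{proposition}\label{prop:obstruction}
For all sufficiently small $h$ and all $\nu$, the solution $(f',v)$ of
$\mathcal{L}(f',v)=\varphi_\nu$ satisfies $\int v\bar\psi\,d\sigma=0$ if and only
if $\nu\notin K$.
\end{proposition}
\prf
Since $\mathcal{B}$ is injective, (\ref{eq:AB}) gives $f'=W$. Therefore
\[
\int v\bar\psi\,d\sigma=\int v\,\overline{\mathcal{A}u}\,d\sigma
=\int(\mathcal{A}^*v)\,\bar u\,d\sigma=h\int W_p\,\bar u\,d\sigma ,
\]
and we apply Lemma~\ref{lem:W}.
\qed

\subsection{The operator $\mathcal{D}$}

We can now complete the proof. Write $\mathcal{L}f=(\Delta+m^2)f+Cf+C'(df)$, where
the bundle maps $C$ and $C'$ are $O(h)$. Let $E'$ be the real bundle whose sections
are the triples $s=(f,\omega,\varpi)$. Here $f=(f',v)$ is as above, $\omega$ is a
complex one-form with as many components as $f$, and $\varpi$ is a single complex
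one-form. Define
\begin{align*}
\mathcal{D}s&=\bigl(df-m\omega,\;\;d\omega,\;\;d^*\omega+mf+m^{-1}Cf+C'\omega,\;\;
d\varpi,\;\;d^*\varpi-v\bar\psi\bigr),\\
\phi_\nu&=\bigl(0,\;0,\;(\nu+1)^{-1}\varphi_\nu,\;0,\;0\bigr).
\end{align*}
The two-forms here are viewed in a trivial bundle through their ambient
components, with a regular inner product extending the one given by $\gamma$.
The degree of the monomial $P_\nu$ grows linearly in $\nu$, so the $\phi_\nu$ are
bounded in $C^1$. We verify the three assertions of the theorem for small $h$.

The first nonzero eigenvalue of $\Delta_0$ is $2n-1\geq7$, and $\gamma$ tends to
the round metric. This proves (1).

For (2), expand $\|\mathcal{D}s\|^2$. The cross terms
$-2m\operatorname{Re}\langle df,\omega\rangle$ and
$2m\operatorname{Re}\langle f,d^*\omega\rangle$ cancel. What remains is
\begin{equation}\label{eq:main-part}
\|df\|^2+m^2\|f\|^2+\|d\omega\|^2+\|d^*\omega\|^2+m^2\|\omega\|^2
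+\|d\varpi\|^2+\|d^*\varpi\|^2,
\end{equation}
plus terms of the kind allowed in Lemma~\ref{lem:complete}, with coefficients
$O(h)$. Write $d\sigma=e^{-\ell}d\mathrm{vol}_\gamma$. Up to an additive constant,
$2\ell$ is the logarithm of the determinant of $\gamma$ relative to the round
metric, so $d\ell$ is $O(h)$. The Bochner formula for the measure $\sigma$
(Section~2, \cite{Lot}) reads
\[
\|d\omega\|^2+\|d^*\omega\|^2=\|\nabla\omega\|^2
+\int_S(\operatorname{Ric}_\gamma+\operatorname{Hess}\ell)(\omega,\omega)\,d\sigma
\]
for real one-forms, and here
$\operatorname{Ric}_\gamma+\operatorname{Hess}\ell=2m\gamma+O(h)$. Thus
(\ref{eq:main-part}) is of Bochner type. Up to $O(h)$, its potential is $m^2$,
$m^2+2m$ and $2m$ on the three summands, and each of these numbers is at least
$6$. The formula in the proof of Lemma~\ref{lem:complete} shows that the remaining
terms change the potential by $O(h)$. This proves (2).

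For (3), the first three components of $\mathcal{D}s=\phi_\nu$ are equivalent to
\[
\omega=m^{-1}df,\qquad\mathcal{L}f=m(\nu+1)^{-1}\varphi_\nu,
\]
and these equations have exactly one solution. The last two components ask for a
closed one-form $\varpi$ with $d^*\varpi=v\bar\psi$. For this it is necessary that
$\int v\bar\psi\,d\sigma=0$. It is also sufficient, as one can then take
$\varpi=d\Delta^{-1}(v\bar\psi)$. So (3) follows from
Proposition~\ref{prop:obstruction}.

None of the smallness conditions on $h$ involves $\nu$. We fix one rational $h>0$
that satisfies all of them. Then $\gamma$, $\mathcal{D}$ and the $\phi_\nu$ are
regular, and $\phi_\nu$ is computable from $\nu$.
\qed

\end{document}
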